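\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mbI}{\mathbf{I}}
\newcommand{\mbr}{\mathbf{r}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\cY}{\widehat{Y}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ker}{\operatorname{Ker}}
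\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\title{The formal shift operator by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wendlandt proved that the shift homomorphism of the Yangian of a symmetrizable Kac--Moody algebra extends uniquely to the Yangian double, and that the extension identifies suitable completions of the two algebras. We give a short proof. The extension exists because a polynomial vanishing on the natural numbers is zero. Its uniqueness and the isomorphism of completions both come from inverting the sum of a unit and a nilpotent operator.

A translation argument then shows that the classical limit of the extension is injective in every type. Consequently, the Yangian double is flat if and only if the Yangian is torsion free. This recovers the Poincar\'e--Birkhoff--Witt theorem for the double in finite and simply-laced affine type, with no computation of universal central extensions.
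\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
This article concerns the relationship between the Yangian $Y=Y_\hbar\mfg$ of a symmetrizable Kac--Moody algebra $\mfg$ and the Yangian double $D=\mathrm{D}Y_\hbar\mfg$ of Khoroshkin and Tolstoy \cite{KT}. The generators of $Y$ carry a loop index $r\in\N$. One obtains $D$ by letting $r$ range over $\Z$ and completing $\hbar$-adically, so there is a natural homomorphism $\imath:Y\to D$. Wendlandt \cite{W} showed that Drinfeld's shift homomorphism \cite{Dr}
\[
\tau_z:Y\to Y[z]
\]
extends along $\imath$ to a \emph{formal shift operator} $\Phi_z$, through which $D$ can be described in terms of $Y$. This operator later served in his proof of the Khoroshkin--Tolstoy conjecture \cite{W2}. Our purpose is to give short and elementary proofs of the two main theorems of \cite{W}.

\subsection{}\label{I:classical}
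The arguments are modelled on three properties of the substitution
\[
\C[t^{\pm1}]\to\C[\![t]\!],\qquad t^r\mapsto (c+t)^r=\sum_{k\geq0}\binom{r}{k}c^{r-k}t^k,
\]
where $c\in\C^\times$. First, after division by $c^r$, each coefficient on the right is a polynomial in $r$, so identities for $r\geq 0$ persist for $r<0$. Second, $t=c+(t-c)$ is a unit plus a nilpotent modulo $(t-c)^n$, so $t^{-1}$ is congruent to a polynomial in $t$. Third, multiplication by a large power of $t$ turns any Laurent polynomial into a polynomial.

For the Yangian double, the first property will give the existence of $\Phi_z$. The second will give both its uniqueness and the comparison of completions, and the third will give its injectivity.

\subsection{}
We now state the results. Write $Y=\bigoplus_{k\in\N}Y_k$ for the grading by loop degree, set $\cY=\prod_kY_k$, and let $L$ be the $\hbar$-adic completion of the $\Z$-graded algebra
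\[
\bL=\bigoplus_{m\in\Z}z^m\prod_{k\in\N}Y_kz^{-k}.
\]
For $c\in\C^\times$, let $\mcJ_c\subset D$ be the kernel of the evaluation homomorphism $D\to U(\mfg)$ at $t=c$; see Section \ref{ssec:ev}. The following is \cite[Thm.~1.1]{W}.

\begin{theorem}\label{T:1}
There is exactly one algebra homomorphism $\Phi_z:D\to L$ such that $\Phi_z\circ\imath=\tau_z$. For every $c\in\C^\times$, it has the following properties.
\begin{enumerate}
\item $\Phi_z$ is $\Z$-graded.
\item Its value at $z=c$ is the only algebra homomorphism $\Phi_c:D\to\cY$ such that $\Phi_c\circ\imath=\tau_c$.
\item $\Phi_c$ induces an isomorphism $\varprojlim_n D/\mcJ_c^n\iso\cY$.
\item $\Phi_c$ induces an isomorphism of graded algebras $\bigoplus_{n\in\N}\mcJ_c^n/\mcJ_c^{n+1}\iso Y$.
\end{enumerate}
\end{theorem}

The quotient $D/\hbar D$ is the enveloping algebra of a Lie algebra $\mft\rtimes\ddot\mfh$, recalled in Section \ref{ssec:classical}. Our second theorem contains \cite[Thm.~1.2]{W}. Here \emph{simply-laced affine} means of type $A_\ell^{(1)}$ with $\ell\geq2$, $D_\ell^{(1)}$ or $E_\ell^{(1)}$.

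\begin{theorem}\label{T:2}
Let $\mfg$ be any symmetrizable Kac--Moody algebra, and let $c\in\C^\times$.
\begin{enumerate}
\item The reduction of $\Phi_c$ modulo $\hbar$ is injective.
\item $D$ is a flat deformation of $U(\mft\rtimes\ddot\mfh)$, that is,
\[
D\cong U(\mft\rtimes\ddot\mfh)[\![\hbar]\!]\quad\text{as a $\C[\![\hbar]\!]$-module},
\]
if and only if $Y$ is torsion free over $\C[\hbar]$. In that case $\Phi_z$ and $\Phi_c$ are injective.
\item These equivalent conditions hold if $\mfg$ is of finite or simply-laced affine type.
\end{enumerate}
\end{theorem}

\subsection{}
Let us compare our arguments with the earlier ones. No result of \cite{W} is assumed below, but we borrow several of its ideas.

In \cite[\S4.4]{W}, the existence of $\Phi_z$ is established one relation at a time, using identities for derivatives of the formal delta function. We replace these computations by a single application of polynomial interpolation.

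Our uniqueness proof is essentially that of \cite[\S4.4]{W}, which inverts an operator $z\pm\ad(T_i)$. The candidate inverse $\imath\circ\tau_{-c}$ of $\Phi_c$ also appears, for $c=1$, in \cite[\S5.1]{W}, where the comparison of completions follows the example of Gautam and Toledano Laredo \cite{GTL}. What we add is that the uniqueness argument, run in $D/\mcJ_c^n$, already proves that $\imath\circ\tau_{-c}$ surjects onto this quotient. This removes the study of translation automorphisms on the powers of $\mcJ_1$ in \cite[\S5.1]{W}, as well as the separate passage from $c=1$ to general $c$ in \cite[\S\S4.6, 5.2]{W}.

The largest saving is in Theorem \ref{T:2}. In \cite{W}, Part (1) is proved in finite type, and in untwisted affine type other than $A_1^{(1)}$. The affine case occupies \cite[\S\S6.3--6.6]{W}. It rests on Kassel's description of universal central extensions \cite{Ka84}, on the presentation of toroidal Lie algebras by Moody, Rao and Yokonuma \cite{MRY}, and on a calculation with K\"ahler differentials. We instead observe that the kernel in question is stable under a translation automorphism, of the kind found in \cite[(5.12)]{KT} and \cite[\S2.4]{W}. This requires no description of $\mft$ and works for all $\mfg$. To our knowledge, Parts (1) and (2) are new in this generality. The final step, from injectivity modulo $\hbar$ to flatness, is the standard one also used in \cite[\S6.2]{W}.

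Apart from textbook algebra, we quote two results, both of which \cite{W} also needs. One is the Serre presentation of $\mfg$. The other, used only for Part (3) of Theorem \ref{T:2}, is that the Yangian itself is torsion free in the listed types. By Part (2), flatness of $D$ implies this property of $Y$.

\subsection{Outline}
Section \ref{sec:def} fixes the definitions. The operator $\Phi_z$ is constructed in Section \ref{sec:Phi}, and the proof of Theorem \ref{T:1} is completed in Section \ref{sec:iso}. Section \ref{sec:flat} proves Theorem \ref{T:2}.

\section{The Yangian and its double}\label{sec:def}

Let $(a_{ij})_{i,j\in\mbI}$ be the Cartan matrix of $\mfg$. Let $\mfh$ be the Cartan subalgebra, with linearly independent simple roots $\alpha_i\in\mfh^*$ and linearly independent simple coroots $\alpha_i^\vee\in\mfh$. Fix positive integers $d_i$ such that $d_{ij}=d_ia_{ij}/2$ is symmetric in $i$ and $j$. Put $h_i=d_i\alpha_i^\vee$, and scale the Chevalley generators $x_i^\pm$ so that $[x_i^+,x_i^-]=h_i$. We write $\N=\{0,1,2,\dots\}$.

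\subsection{The algebras \texorpdfstring{$Y$ and $D$}{Y and D}}

\begin{definition}
For $\Lambda=\N$ or $\Z$, consider the unital $\C[\hbar]$-algebra generated by the vector space $\mfh$ and elements $x_{ir}^\pm,h_{ir}$ ($i\in\mbI$, $r\in\Lambda$), with relations
\begin{gather}
h_{i0}=h_i,\qquad [h,h']=[h,h_{ir}]=[h_{ir},h_{js}]=0,\label{R:hh}\\
[h,x_{js}^\pm]=\pm\alpha_j(h)x_{js}^\pm,\label{R:wt}\\
[x_{ir}^+,x_{js}^-]=\delta_{ij}h_{i,r+s},\label{R:pm}\\
[h_{i,r+1},x_{js}^\pm]-[h_{ir},x_{j,s+1}^\pm]=\pm\hbar d_{ij}(h_{ir}x_{js}^\pm+x_{js}^\pm h_{ir}),\label{R:hx}\\
[x_{i,r+1}^\pm,x_{js}^\pm]-[x_{ir}^\pm,x_{j,s+1}^\pm]=\pm\hbar d_{ij}(x_{ir}^\pm x_{js}^\pm+x_{js}^\pm x_{ir}^\pm),\label{R:xx}\\
\sum_{\pi\in S_m}\ad(x^\pm_{i,r_{\pi(1)}})\cdots\ad(x^\pm_{i,r_{\pi(m)}})\,x_{js}^\pm=0\qquad(i\neq j,\ m=1-a_{ij}).\label{R:Serre}
\end{gather}
Here $h,h'\in\mfh$, and all loop indices run over $\Lambda$. For $\Lambda=\N$, this algebra is the \emph{Yangian} $Y$. For $\Lambda=\Z$, we call it $\bD$ and write its generators as $X_{ir}^\pm,H_{ir}$. The \emph{Yangian double} is $D=\varprojlim_n\bD/\hbar^n\bD$.
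\end{definition}

Both $Y$ and $\bD$ are graded, with $\mfh$ in degree $0$, $\hbar$ in degree $1$, and the generators of loop index $r$ in degree $r$. The map $\imath:Y\to D$ fixes $\hbar$ and $\mfh$ and sends $x_{ir}^\pm,h_{ir}$ to $X_{ir}^\pm,H_{ir}$. The algebra $D$ is $\hbar$-adically separated and complete, with $D/\hbar^nD=\bD/\hbar^n\bD$. Since $H_{ir}=[X_{ir}^+,X_{i0}^-]$, we see that
\begin{equation}\label{gen}
D/\hbar^nD\ \text{ is generated over $\C$ by $\hbar$, $\mfh$ and the $X_{ir}^\pm$.}
\end{equation}

Set
\[
T_i=\frac{1}{2d_i}\Big(h_{i1}-\frac{\hbar}{2}h_i^2\Big)\in Y_1.
\]
By \eqref{R:wt} we have $[h_i^2,x_{is}^\pm]=\pm2d_i(h_ix_{is}^\pm+x_{is}^\pm h_i)$. Relation \eqref{R:hx} with $j=i$ and $r=0$ therefore gives the familiar identities
\begin{equation}\label{ladder}
[T_i,x_{is}^\pm]=\pm x_{i,s+1}^\pm\quad(s\in\N),\qquad
[\imath(T_i),X_{is}^\pm]=\pm X_{i,s+1}^\pm\quad(s\in\Z).
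\end{equation}
Write $Y_{\geq n}=\bigoplus_{k\geq n}Y_k$. By \eqref{ladder} and \eqref{R:pm}, each generator of degree $k$ lies in $(Y_{\geq1})^k$. Hence
\begin{equation}\label{powers}
Y_{\geq n}=(Y_{\geq1})^n\qquad\forall\;n\in\N.
\end{equation}

\subsection{The shift homomorphism}
Throughout, the pair $(R,\zeta)$ is either $(\C[z^{\pm1}],z)$ or $(\C,c)$ with $c\in\C^\times$.

We recall why the shift exists. Let $\partial$ be the derivation of the free $\C[\hbar]$-algebra on the generators of $Y$ which kills $\mfh$ and sends $x_{ir}^\pm\mapsto rx^\pm_{i,r-1}$ and $h_{ir}\mapsto rh_{i,r-1}$. If $\rho(r_1,\dots,r_p)$ is the difference of the two sides of a defining relation, viewed as a function of its loop indices, then
\[
\partial\rho(r_1,\dots,r_p)=\sum_{a=1}^p r_a\,\rho(r_1,\dots,r_a-1,\dots,r_p).
\]
So $\partial$ descends to $Y$, where it is locally nilpotent. The shift homomorphism is $\tau_\zeta=\exp(\zeta\partial):Y\to Y\otimes R$. It fixes $\hbar$ and $\mfh$, and satisfies
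\begin{equation}\label{tau}
\tau_\zeta(x_{ir}^\pm)=\sum_{k=0}^r\binom rk\zeta^{r-k}x_{ik}^\pm,\qquad
\tau_\zeta(h_{ir})=\sum_{k=0}^r\binom rk\zeta^{r-k}h_{ik}.
\end{equation}
In particular, $\tau_\zeta(T_i)=T_i+\zeta h_i/2d_i$. Each $\tau_c$ is an automorphism of $Y$ with inverse $\tau_{-c}$.

\subsection{Completions}\label{ssec:comp}
Let $\cY_R=\prod_{k\in\N}Y_k\otimes R$, so that $\cY_\C=\cY$, and let $\cY_{R,\geq n}$ be the ideal $\prod_{k\geq n}Y_k\otimes R$. We omit the subscript $R$ when $R=\C$. Divisibility by $\hbar^n$ can be tested degree by degree, so
\begin{equation}\label{modh}
\cY_R/\hbar^n\cY_R=\prod_{k\in\N}\big(Y_k/\hbar^nY_{k-n}\big)\otimes R.
\end{equation}
The $k$-th factor equals $Y_k\otimes R$ once $n>k$. Thus $\cY_R$ is $\hbar$-adically separated and complete.

For $R=\C[z^{\pm1}]$, the algebra $\bL$ is the subalgebra of $\cY_R$ with graded pieces $\bL_m=\prod_kY_kz^{m-k}$. An element $\sum_{m,k}y_{m,k}z^{m-k}$ of $\bL$, with $y_{m,k}\in Y_k$, is divisible by $\hbar^n$ in either algebra exactly when every $y_{m,k}$ lies in $\hbar^nY$. The maps $\bL/\hbar^n\bL\to\cY_R/\hbar^n\cY_R$ are therefore injective. Passing to the limit, we may regard $L$ as a subalgebra of $\cY_R$. Evaluation at $z=c$ is the restriction to $L$ of the homomorphism $\cY_R\to\cY$ given by $z\mapsto c$.

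\section{Interpolating the shift homomorphism}\label{sec:Phi}

In this section we show that \eqref{tau}, read for all integers $r$, defines the unique extension of $\tau_\zeta$ to $D$. As usual, $\binom rk=r(r-1)\cdots(r-k+1)/k!$ for $r\in\Z$.

\subsection{A binomial lemma}
The following observation will be used twice.

\begin{lemma}\label{L:binom}
Let $\psi:D\to A$ be a homomorphism of $\C$-algebras and $\zeta$ a central unit of $A$. Suppose that
\[
\theta_i=\psi(\imath(T_i))-\frac{\zeta}{2d_i}\psi(h_i)
\]
is nilpotent. Then, for all $r\in\Z$, we have the finite expansion
\[
\psi(X_{ir}^\pm)=\sum_{k\geq0}\binom rk\zeta^{r-k}(\pm\ad\theta_i)^k\,\psi(X_{i0}^\pm).
\]
\end{lemma}

\begin{proof}
By \eqref{R:wt} and \eqref{ladder}, $\psi(X_{i,r+1}^\pm)=(\zeta\pm\ad\theta_i)\psi(X_{ir}^\pm)$ for all $r\in\Z$. Since $\theta_i$ is nilpotent, so is $\ad\theta_i$. Hence $\zeta\pm\ad\theta_i$ is invertible, and
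\[
\psi(X_{ir}^\pm)=(\zeta\pm\ad\theta_i)^r\psi(X_{i0}^\pm)\qquad\forall\;r\in\Z.
\]
Now apply the binomial series.
\end{proof}

\subsection{The operator \texorpdfstring{$\Phi_\zeta$}{Phi}}

\begin{theorem}\label{T:Phi}
There is exactly one algebra homomorphism $\Phi_\zeta:D\to\cY_R$ with $\Phi_\zeta\circ\imath=\tau_\zeta$. It is $\C[\![\hbar]\!]$-linear, it fixes $\mfh$, and for all $r\in\Z$ it satisfies
\begin{equation}\label{Phi}
\Phi_\zeta(X_{ir}^\pm)=\sum_{k\geq0}\binom rk\zeta^{r-k}x_{ik}^\pm,\qquad
\Phi_\zeta(H_{ir})=\sum_{k\geq0}\binom rk\zeta^{r-k}h_{ik}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Existence.} Define $\Phi_\zeta$ on the free $\C[\hbar]$-algebra on the generators of $\bD$ by \eqref{Phi} and the identity on $\mfh$. Every homogeneous component of $\zeta^{-r}\Phi_\zeta(X_{ir}^\pm)$ and of $\zeta^{-r}\Phi_\zeta(H_{ir})$ is a polynomial function of $r\in\Z$.

Let $\rho(\mbr)$ be the difference of the two sides of one of the relations \eqref{R:hh}--\eqref{R:Serre}, viewed as a function of its loop indices $\mbr\in\Z^p$. Write $|\mbr|$ for the sum of these indices. In each monomial of $\rho(\mbr)$, the loop indices of the factors are affine functions of $\mbr$, and they add up to $|\mbr|$ or $|\mbr|+1$. Also, a homogeneous component of a product in $\cY_R$ involves only finitely many components of the factors. Therefore the degree $k$ component of
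\[
\zeta^{-|\mbr|}\,\Phi_\zeta(\rho(\mbr))
\]
is a polynomial in $\mbr$ with coefficients in $Y_k\otimes R$.

This polynomial vanishes on $\N^p$, because for $r\geq0$ the formulas \eqref{Phi} are those of the homomorphism $\tau_\zeta$. So it vanishes on $\Z^p$. Thus $\Phi_\zeta$ descends to $\bD$, and it extends to $D$ because $\cY_R$ is $\hbar$-adically separated and complete. By construction, $\Phi_\zeta\circ\imath=\tau_\zeta$.

\emph{Uniqueness.} Suppose that $\Psi\circ\imath=\tau_\zeta$. Fix $n$, and let $\psi$ be the composite of $\Psi$ with the projection onto $A=\cY_R/\cY_{R,\geq n}$. The element $\theta_i$ of Lemma \ref{L:binom} is then the class of
\[
\tau_\zeta(T_i)-\zeta h_i/2d_i=T_i,
\]
which is nilpotent in $A$. Since $\psi(X_{i0}^\pm)$ is the class of $x_{i0}^\pm$, the lemma determines every $\psi(X_{ir}^\pm)$. As $\psi$ kills $\hbar^n$ and is prescribed on $\hbar$ and $\mfh$, it is determined by \eqref{gen}. This holds for all $n$, so $\Psi$ is determined.
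\end{proof}

By \eqref{Phi}, $\Phi_z$ sends each generator of degree $r$ into $\bL_r$. It is thus the $\hbar$-adic completion of a graded homomorphism $\bD\to\bL$, and in particular takes values in $L$. It is unique as a map into $L$ because $L\subset\cY_{\C[z^{\pm1}]}$. Setting $z=c$ gives an extension of $\tau_c$, which must be $\Phi_c$. This proves the first assertion of Theorem \ref{T:1}, together with Parts (1) and (2).

\section{Comparison of completions}\label{sec:iso}

For the rest of the paper we fix $c\in\C^\times$.

\subsection{The evaluation ideal}\label{ssec:ev}
The algebra $Y_0$ is presented by the generators and relations of degree zero, which are the Chevalley--Serre relations of $\mfg$. By the Gabber--Kac theorem \cite[Thm.~9.11]{Kac}, these are defining relations for any symmetrizable Kac--Moody algebra. Hence $Y_0=U(\mfg)$.

The evaluation homomorphism $\ev_c:D\to U(\mfg)$ at $t=c$ is given by
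\[
\hbar\mapsto0,\qquad h\mapsto h,\qquad X_{ir}^\pm\mapsto c^rx_i^\pm,\qquad H_{ir}\mapsto c^rh_i.
\]
By \eqref{Phi}, it is the degree zero component of $\Phi_c$. Its kernel $\mcJ=\mcJ_c$ is therefore
\begin{equation}\label{J}
\mcJ=\Phi_c^{-1}(\cY_{\geq1}).
\end{equation}

\subsection{The isomorphism}
Set $\Gamma=\imath\circ\tau_{-c}:Y\to D$.

\begin{theorem}\label{T:iso}
For every $n\in\N$, the maps $\Gamma$ and $\Phi_c$ induce mutually inverse isomorphisms of $\C[\hbar]$-algebras
\[
Y/Y_{\geq n}\xrightarrow{\ \Gamma\ }D/\mcJ^n\xrightarrow{\ \Phi_c\ }\cY/\cY_{\geq n}=Y/Y_{\geq n}.
\]
\end{theorem}

\begin{proof}
By \eqref{J}, $\Phi_c(\mcJ^n)\subset\cY_{\geq n}$. The composite $\Phi_c\circ\Gamma=\tau_c\circ\tau_{-c}$ is the inclusion of $Y$ in $\cY$. So \eqref{J} also gives $\Gamma(Y_{\geq1})\subset\mcJ$, and then $\Gamma(Y_{\geq n})\subset\mcJ^n$ by \eqref{powers}. Both arrows are thus well defined, and their composite is the identity. It remains to see that the first is onto.

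Apply Lemma \ref{L:binom} to the quotient map $\psi:D\to D/\mcJ^n$, with $\zeta=c$. Here $\theta_i=\psi(\Gamma(T_i))$, which is nilpotent because $\Gamma(T_i)\in\mcJ$. Since $X_{i0}^\pm=\Gamma(x_{i0}^\pm)$, the lemma shows that every $\psi(X_{ir}^\pm)$ lies in the subalgebra $\psi(\Gamma(Y))$. This subalgebra also contains the images of $\hbar$ and $\mfh$. As $\hbar^n\in\mcJ^n$, it is all of $D/\mcJ^n$ by \eqref{gen}.
\end{proof}

Taking the inverse limit over $n$ gives Part (3) of Theorem \ref{T:1}. The isomorphism for $n+1$ carries the kernel $\mcJ^n/\mcJ^{n+1}$ of $D/\mcJ^{n+1}\to D/\mcJ^n$ onto the kernel $Y_n$ of $Y/Y_{\geq n+1}\to Y/Y_{\geq n}$. This gives Part (4), and Theorem \ref{T:1} is proved.

\section{Flatness of the Yangian double}\label{sec:flat}

We now prove Theorem \ref{T:2}. Fix a complement $\ddot\mfh$ in $\mfh$ to the span of the $h_i$.

\subsection{Classical limits}\label{ssec:classical}
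At $\hbar=0$, the relations \eqref{R:hh}--\eqref{R:Serre} are Lie relations. Let $\mfs_\mfh$ and $\mft_\mfh$ be the Lie algebras they define for $\Lambda=\N$ and $\Lambda=\Z$, respectively, so that
\[
Y/\hbar Y=U(\mfs_\mfh),\qquad D/\hbar D=U(\mft_\mfh).
\]
We keep the same symbols for the generators.

To match the notation of \cite{W}, we simplify the presentation of $\mft_\mfh$ as in \cite[Prop.~2.6]{GRW}. Given \eqref{R:wt}, relations \eqref{R:hx} and \eqref{R:xx} become
\begin{equation}\label{cl:1}
[H_{ir},X_{js}^\pm]=\pm2d_{ij}X_{j,r+s}^\pm,\qquad [X_{i,r+1}^\pm,X_{js}^\pm]=[X_{ir}^\pm,X_{j,s+1}^\pm].
\end{equation}
Thus $[X_{ir}^\pm,X_{js}^\pm]$ depends only on $r+s$, and by antisymmetry it vanishes when $i=j$. Each summand in \eqref{R:Serre} then equals $\ad(X_{i0}^\pm)^mX^\pm_{j,s+r_1+\dots+r_m}$, so that relation reduces to
\begin{equation}\label{cl:2}
\ad(X_{i0}^\pm)^{1-a_{ij}}X_{js}^\pm=0\qquad(i\neq j).
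\end{equation}
Hence $\mft_\mfh=\mft\rtimes\ddot\mfh$. Here $\mft$ is generated by the $X_{ir}^\pm$ and $H_{ir}$ subject to $[H_{ir},H_{js}]=0$, \eqref{R:pm}, \eqref{cl:1} and \eqref{cl:2}, and $\ddot\mfh$ acts as in \eqref{R:hh} and \eqref{R:wt}.

By \eqref{modh}, the reduction of $\Phi_c$ modulo $\hbar$ is a homomorphism
\[
\bar\Phi:U(\mft_\mfh)\to\cY/\hbar\cY=\prod_{k\in\N}U(\mfs_\mfh)_k.
\]
By \eqref{Phi}, it restricts to a Lie algebra homomorphism
\[
\phi:\mft_\mfh\to\widehat{\mfs}_\mfh=\prod_{k\in\N}(\mfs_\mfh)_k.
\]

\subsection{Injectivity of \texorpdfstring{$\bar\Phi$}{the classical limit}}
Consider the assignment which fixes $\hbar$, $\mfh$ and the $H_{ir}$, and sends
\[
X_{ir}^\pm\mapsto c^{\mp1}X_{i,r\pm1}^\pm.
\]
It permutes the relations \eqref{R:hh}--\eqref{R:Serre} up to nonzero scalars, and so defines an automorphism $\sigma$ of $D$. We also write $\sigma$ for the induced automorphism of $U(\mft_\mfh)$.

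\begin{lemma}\label{L:stable}
We have $\sigma(\Ker\bar\Phi)=\Ker\bar\Phi$.
\end{lemma}

\begin{proof}
Let $x\in D$. Then $\Phi_c(x)$ lies in $\hbar\cY$ if and only if its image in $Y/Y_{\geq n}$ is divisible by $\hbar$ for every $n$. By Theorem \ref{T:iso}, this says that
\[
x\in\bigcap_{n\in\N}(\hbar D+\mcJ^n).
\]
Since $\ev_c\circ\sigma=\ev_c$, we have $\sigma(\mcJ)=\mcJ$. So $\sigma^{\pm1}$ preserves this intersection.
\end{proof}

\begin{proposition}\label{P:phi}
The homomorphism $\phi$ is injective.
\end{proposition}

\begin{proof}
Let $\mfn^\pm\subset\mft_\mfh$ be the subalgebra generated by the $X_{ir}^\pm$, and let $\mft^0$ be the span of $\mfh$ and the $H_{ir}$. By \eqref{R:wt} and \eqref{cl:1}, $[\mft^0,\mfn^\pm]\subset\mfn^\pm$. By \eqref{R:pm} and induction on the length of a bracket, $[X_{ir}^\mp,\mfn^\pm]\subset\mft^0+\mfn^\pm$. The subspace $\mfn^-+\mft^0+\mfn^+$ therefore contains the generators and is stable under their adjoint action, so it equals $\mft_\mfh$.

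The action of $\mfh$ on these three summands is diagonalizable, with negative, zero and positive weights, respectively. The ideal $\Ker\phi$ is spanned by weight vectors. It thus suffices to show that it meets each summand trivially.

Let $x\in\mfn^\pm\cap\Ker\phi$. For large $N$, the element $\sigma^{\pm N}(x)$ is a Lie polynomial in generators with non-negative loop indices. It is therefore the image under $\imath$ of some $y\in Y/\hbar Y$. By Lemma \ref{L:stable},
\[
0=\bar\Phi(\sigma^{\pm N}(x))=\tau_c(y).
\]
As $\tau_c$ is an automorphism of $Y/\hbar Y$, we get $y=0$, and hence $x=0$.

Now let $x=h+\sum_{i}\sum_{r\neq0}b_{ir}H_{ir}\in\mft^0\cap\Ker\phi$, with $h\in\mfh$ and $b_{ir}\in\C$. There is a graded homomorphism $\mfs_\mfh\to\mfg[t]$ which fixes $\mfh$ and sends $x_{ik}^\pm\mapsto x_i^\pm t^k$ and $h_{ik}\mapsto h_it^k$. Its completion $\widehat{\mfs}_\mfh\to\mfg[\![t]\!]$ sends $\phi(x)$ to
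\[
h+\sum_i\sum_{r\neq0}b_{ir}\,h_i\,(c+t)^r.
\]
The series $(c+t)^r$, $r\in\Z$, are linearly independent, and so are the $h_i$. Thus $h$ and all $b_{ir}$ vanish.
\end{proof}

\begin{corollary}\label{C:inj}
The homomorphism $\bar\Phi$ is injective.
\end{corollary}

\begin{proof}
A nonzero $u\in U(\mft_\mfh)$ is a nontrivial linear combination of ordered monomials in finitely many linearly independent elements $v_1,\dots,v_p\in\mft_\mfh$. Let $\phi_n$ be the composite of $\phi$ with the projection onto the graded Lie algebra
\[
\mfq_n=\mfs_\mfh\Big/\bigoplus_{k\geq n}(\mfs_\mfh)_k.
\]
The kernels of the $\phi_n$ decrease, and their intersection is zero by Proposition \ref{P:phi}. So $\phi_n(v_1),\dots,\phi_n(v_p)$ are linearly independent for some $n$. By the Poincar\'e--Birkhoff--Witt theorem for $\mfq_n$, we have $U(\phi_n)(u)\neq0$.

The graded map $U(\mfs_\mfh)\to U(\mfq_n)$ extends to a homomorphism
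\[
\pi:\prod_kU(\mfs_\mfh)_k\to\prod_kU(\mfq_n)_k\supset U(\mfq_n).
\]
We have $\pi\circ\bar\Phi=U(\phi_n)$, since the two sides agree on $\mft_\mfh$. Hence $\bar\Phi(u)\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:2}}
Part (1) is Corollary \ref{C:inj}.

For Part (2), suppose that $Y$ is torsion free. Then multiplication by $\hbar$ is injective on $\cY$. As $D$ is separated, any nonzero $x\in D$ can be written as $\hbar^ky$ with $y\notin\hbar D$. By Part (1), $\Phi_c(y)\neq0$, so
\[
\Phi_c(x)=\hbar^k\Phi_c(y)\neq0.
\]
Thus $\Phi_c$ is injective, and so is $\Phi_z$, through which it factors. It follows that $D$ has no $\hbar$-torsion. A separated, complete and torsion free $\C[\![\hbar]\!]$-module $M$ is isomorphic to $(M/\hbar M)[\![\hbar]\!]$; see \cite[Prop.~XVI.2.4]{Ka95}. Therefore $D\cong U(\mft\rtimes\ddot\mfh)[\![\hbar]\!]$.

Conversely, $\imath$ is always injective, because $\Phi_c\circ\imath=\tau_c$ is. So $Y$ is torsion free whenever $D$ is.

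For Part (3), let $Y'$ be the $\C[\hbar]$-algebra generated by $x_{ir}^\pm,h_{ir}$ ($i\in\mbI$, $r\in\N$), subject to \eqref{R:pm}--\eqref{R:Serre} and
\[
[h_{ir},h_{js}]=0,\qquad[h_{i0},x_{js}^\pm]=\pm2d_{ij}x_{js}^\pm.
\]
We quote the following consequence of the Poincar\'e--Birkhoff--Witt theorem for Yangians: \emph{if $\mfg$ is of finite or simply-laced affine type, then $Y'$ is a torsion free $\C[\hbar]$-module.} In finite type this is due to Levendorskii \cite{Lev}; see also \cite[App.~B]{FT}. In simply-laced affine type it is due to Guay, Regelskis and Wendlandt \cite[\S6]{GRW} and, independently, to Yang and Zhao \cite{YZ}.

The space $\ddot\mfh$ acts on $Y'$ by the commuting $\C[\hbar]$-linear derivations $h\cdot x_{js}^\pm=\pm\alpha_j(h)x_{js}^\pm$, $h\cdot h_{js}=0$. The presentation of $Y$ is precisely that of the resulting smash product. So $Y\cong Y'\otimes_\C U(\ddot\mfh)$ as a $\C[\hbar]$-module, and $Y$ is torsion free in the stated types. \qed

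\end{document}
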